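# Affine Invariant Logistic Regression for Arbitrary Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time estimator $\hat p$ for logistic regression whose logarithmic risk satisfies
$$\mathbb E L(\hat p)-\inf_{w\in\mathbb R^d}L(w)=O(d\log(n)/n)$$
for every distribution on $\mathbb R^d\times\{\pm1\}$, where $n$ is the sample size. No bound on the features or the parameter is needed, and the model may be misspecified. The rate is minimax optimal when $d\ge3$ and $n\ge d^{1+\gamma}$, for any fixed $\gamma>0$. To our knowledge, earlier estimators with a fast rate either depend on the norm of the parameter or take time exponential in $d$. Our estimator calibrates its prior with a reweighted covariance matrix, computed by repeatedly halving a regularization level. We also treat online prediction with i.i.d. features of unknown law and adversarial labels. For $T\ge d\ge3$, the minimax regret over $T$ rounds against all of $\mathbb R^d$ is $\Theta(d\log(eT/d))$, which answers a question of Wu and Szpankowski.

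## 1 Introduction

We consider the prediction of a label $Y\in\{\pm1\}$ from features $X\in\mathbb R^d$, given $n$ independent copies of $(X,Y)$. The risk of a conditional probability $p$ is $L(p)=-\mathbb E\log p(Y|X)$. The benchmark is the logistic model $p_w(y|x)=\sigma(y\langle w,x\rangle)$, where $\sigma(a)=1/(1+e^{-a})$. We write $L(w)=L(p_w)$.

An invertible linear change of the features does not alter this model. Yet the known fast rates for efficient distribution-free estimators involve bounds $\|X\|\le R$ and $\|w\|\le B$. The product $BR$ is infinite for unbounded features and can be enormous for nearly separable data. One would like an *affine-invariant* bound
$$\mathbb EL(\hat p)-\inf_{w\in\mathbb R^d}L(w)\le\varepsilon(n,d),\tag{1}$$
with $\varepsilon$ of order $d/n$ up to a logarithm. Such a bound is known for an estimator that aggregates $n^{O(d)}$ experts [QRZ24]. Our main result attains it in polynomial time.

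**Theorem 1.1** (Simplified version of Cor. 4.1). *There is an estimator that satisfies (1) for every distribution and every even $n\ge4$, with*
$$\varepsilon=34\,d\log(n+1)/n.$$
*On rational inputs, its predictions take time polynomial in the input length.*

The question also has an online form. In round $t$ the learner sees $X_t$, announces a distribution $\hat p_t$ on the labels, and then sees $y_t$. The features are i.i.d. with an unknown law, and the labels are arbitrary. Wu and Szpankowski [WS26, Sec. I.4] leave open whether the regret against all of $\mathbb R^d$ can be logarithmic in $T$, with a factor depending only on $d$. We prove this with the optimal factor, using a strategy that is not efficient.

**Theorem 1.2** (Simplified version of Thm. 5.1). *There is a strategy such that, for every feature law and every $T\ge d$,*
$$\mathbb E\sup_{y_1,\dots,y_T}\ \sup_{w\in\mathbb R^d}\ \sum_{t=1}^T\log\frac{p_w(y_t|X_t)}{\hat p_t(y_t)}=O\big(d\log(eT/d)\big).$$

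**Paper Organization.** Sec. 2 reviews earlier work. Sec. 3 describes the estimator and Sec. 4 analyzes it. Sec. 5 treats the online problem, and Sec. 6 gives applications. The remaining proofs are in the appendices.

**Notation and Conventions.** We put $Z_i=Y_iX_i$, $x\otimes x=xx^\top$ and $\|u\|_A^2=\langle u,Au\rangle$. The positive semidefinite order is denoted by $\preccurlyeq$. The loss $\ell=-\log\sigma$ is positive, decreasing, convex and 1-Lipschitz, and $-a\le\ell(a)\le e^{-a}$. Running time counts operations on real numbers, including $\exp$ and $\log$. Expectations include any randomness of the algorithm. For general function classes we assume the usual measurability conditions.

## 2 Background and Related Work

### 2.1 Norm-Dependent Bounds

Estimators that output some $p_w$ cannot reach the rate $1/n$ with a constant polynomial in $BR$ [HKL14]. Bayesian mixtures reach $O(d\log(BRn)/n)$ and can be implemented by log-concave sampling [KN04, FKL+18, DCZ26]. Cheaper methods give $O((d+B^2R^2)/n)$ [MG22] or a dependence on $BR$ that is nearly linear [JGR20]. Deviation bounds are given in [HZC23].

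Even the factor $\log(BR)$ matters. For features with $b$-bit entries it can be of order $db$, and for real features it is unbounded.

### 2.2 Affine-Invariant Bounds

If all features are known in advance, regret $O(d\log T)$ is possible without norm bounds [DJWS24, QRZ24]. The second paper deduces (1) with $\varepsilon=O(d\log(n)/n)$. Its predictor aggregates over the ways in which a slab can cut the design. For classification, Forster transforms have been used to remove bit complexity from the sample size of efficient learners [DKT21].

For i.i.d. features revealed one at a time, stochastic sequential covers give regret bounds with additional powers of $\log T$ [WHGS23]. Wu and Szpankowski [WS26] obtain tight covers for VC classes and a logistic result in the plane, and they state the general logistic case as open. The recent preprint [Pre26] also concerns regret with unbounded weights; we have not compared its results with ours.

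### 2.3 Calibration by a Reweighted Covariance

Suppose that we knew a good parameter $w^*$. A natural prior would have precision proportional to
$$H^o=\sum_i\frac{X_i\otimes X_i}{1+\langle w^*,X_i\rangle^2}.$$
Indeed, $\|w^*\|_{H^o}^2\le n$, and perturbations that are polynomially small in this norm barely change the loss. This matrix is an oracle, since its weights depend on the unknown $w^*$.

Ostrovskii and Rudi [OR19] face the same circularity in heavy-tailed covariance estimation. They start from a regularization level at which the problem is easy and halve it repeatedly. At each level they truncate fresh observations according to their norm in the geometry estimated so far. The accuracy is then affine invariant, and the cost is logarithmic in the condition number.

We follow this plan, but our weights come from the analytic center [Son86] of a polyhedron defined by the labeled sample. The analysis also uses leave-one-out leverage arguments, as in [FW02, MG22], and progressive mixtures [Bar87, Cat04].

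## 3 Proposed Estimator

Let $n=2m\ge4$ and $N=n+1$. The first $m$ observations serve for calibration. On the open set where all $1+\langle c,Z_i\rangle$ are positive, define
$$F_\lambda(c)=-\sum_{i=1}^m\log(1+\langle c,Z_i\rangle)+\frac\lambda2\|c\|^2.$$
The Hessian of $F_\lambda$ is a regularized, reweighted covariance matrix:
$$H_\lambda(c)=\sum_{i=1}^m\frac{X_i\otimes X_i}{(1+\langle c,Z_i\rangle)^2}+\lambda I.$$
Let $\nu_\lambda(c)=\|\nabla F_\lambda(c)\|_{H_\lambda(c)^{-1}}$ be the Newton decrement.

We compute an approximate minimizer $c$ and put $H=H_\lambda(c)$. A vector $z$ is called *regular* if
$$\|H^{-1/2}z\|\le1+\langle c,z\rangle.\tag{2}$$
This is a truncation rule in the calibrated norm. It accepts a very long vector provided that $c$ classifies it correctly with a comparable margin. The second half of the sample is screened by (2) and then passed to a Bayesian mixture.

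> **Algorithm 1: Calibrated Logistic Regression**
>
> **Input:** the sample, a test point $x$, and a level $\lambda>0$.
>
> 1. Set $c=0$. Let $J\ge0$ be the least integer with $2^J\lambda\ge400\|\sum_{i\le m}Z_i\|^2$.
> 2. For $\lambda'=2^J\lambda,\,2^{J-1}\lambda,\dots,\lambda$, repeat while $\nu_{\lambda'}(c)>1/20$:
> $$c\leftarrow c-\frac{H_{\lambda'}(c)^{-1}\nabla F_{\lambda'}(c)}{1+\nu_{\lambda'}(c)}.$$
> 3. Set $H=H_\lambda(c)$ and $\mathcal E=\{w:\|w\|_H\le5N^2\}$.
> 4. For $t=1,\dots,m$, let $\pi_t$ be the distribution on $\mathcal E$ with density proportional to
> $$\prod_{1\le s<t:\ Z_{m+s}\text{ regular}}\sigma(\langle w,Z_{m+s}\rangle).$$
> 5. Set $\bar p(y|x)=\frac1m\sum_{t=1}^m\int\sigma(y\langle w,x\rangle)\,d\pi_t(w)$.
>
> **Output:** $\hat p(y|x)=(1-2/N)\,\bar p(y|x)+1/N$.

Each level in line 2 takes $O(m)$ Newton steps. Each $\pi_t$ is log-concave, because irregular observations are dropped and the other likelihood factors are left intact.

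In the *sampled version* of the algorithm, line 5 is replaced by an average over $N^4$ independent draws. Each draw picks $t$ uniformly and samples $\pi_t$ to total variation accuracy $N^{-2}$. Appendix B shows that the total cost is
$$O\big((J+1)(n^2d^2+nd^3)\big)+\mathrm{poly}(n,d).\tag{3}$$

## 4 Statistical Guarantee

The first lemma describes what calibration achieves. Every relevant parameter is nearly dominated, on all regular vectors at once, by a set of prior mass $N^{-O(d)}$. Moreover, a fresh observation is rarely irregular.

**Lemma 4.1.** *Let $c,H,\mathcal E$ be computed by Algorithm 1.*

*(a) Suppose that $\lambda\|w\|^2\le1$ and $\langle w,Z_i\rangle\ge-N$ for all $i\le m$. Then*
$$\mathcal W(w)=\{w+(c+e)/N:\ \|e\|_H\le1\}$$
*is a subset of $\mathcal E$ of relative volume $(5N^3)^{-d}$. For all $w'\in\mathcal W(w)$ and all regular $z$,*
$$\ell(\langle w',z\rangle)\le\ell(\langle w,z\rangle)+1/N.$$

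*(b) If $Z_1,\dots,Z_m,Z$ are exchangeable given $\lambda$, then $Z$ is irregular with probability at most $10d/(m+1)$.*

The proof is in Appendix A. Denote the test pair by $(X_N,Y_N)$, and put $\hat L(w)=\frac1N\sum_{i=1}^N\ell(\langle w,Z_i\rangle)$.

**Theorem 4.1.** *Let $\lambda>0$ be a constant or a symmetric function of $X_1,\dots,X_N$. For every distribution, both Algorithm 1 and its sampled version satisfy*
$$\mathbb EL(\hat p)\le\mathbb E\min_{\lambda\|w\|^2\le1}\hat L(w)+\frac{32\,d\log N}{n}.$$

The last term does not involve $\lambda$. With $\lambda=B^{-2}$, we therefore compete with the ball of radius $B$ and pay for $\log B$ only in running time. A small enough level removes the constraint altogether (see Appendix B).

**Corollary 4.1.** *There is a symmetric choice of $\lambda$ such that, for every distribution,*
$$\mathbb EL(\hat p)-\inf_{w\in\mathbb R^d}L(w)\le\frac{34\,d\log(n+1)}n.$$
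*When $X_1,\dots,X_N$ are rational with total bit length $b$, this choice is $\lambda=2^{-\mathrm{poly}(b)}$, and the sampled version runs in time $\mathrm{poly}(b)$.*

The logarithm cannot be removed, whatever the computational budget (see Appendix D).

**Proposition 4.1.** *Let $n\ge d\ge3$. For every estimator, there is a distribution on which its expected excess risk is at least $d\log(3n/d)/(30n)$.*

**Remark 4.1** (Choosing $\lambda$). In Corollary 4.1 the level depends on the test features, but not on the test label. If a bound on the bit length is known, $\lambda$ can be fixed in advance. Training is then done once and returns an explicit mixture of sigmoids.

### 4.1 Proof of Theorem 4.1

Let $I_j$ be the indicator that $Z_j$ is regular, and put $\ell_t(z)=-\log\int\sigma(\langle w,z\rangle)\,d\pi_t(w)$.

**1°.** We have $\hat p\ge1/N$. Also $-\log(1-2/N)\le3/N$, since $N\ge5$. Jensen's inequality gives
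$$-\log\hat p(Y_N|X_N)\le(1-I_N)\log N+\frac3N+\frac1m\sum_{t=1}^mI_N\,\ell_t(Z_N).\tag{4}$$
By Lemma 4.1(b), the first term has expectation at most $20d\log(N)/n$.

**2°.** Swapping observations $N$ and $m+t$ preserves the joint law. It leaves $\lambda,c,H$ and $\pi_t$ unchanged. Hence
$$\mathbb E\,I_N\ell_t(Z_N)=\mathbb E\,I_{m+t}\ell_t(Z_{m+t}).$$
The terms on the right telescope:
$$\sum_{t=1}^mI_{m+t}\,\ell_t(Z_{m+t})=-\log\int\prod_{t:\,I_{m+t}=1}\sigma(\langle w,Z_{m+t}\rangle)\,d\pi_1(w).\tag{5}$$

**3°.** Let $w^\circ$ be the minimizer of least norm of $\hat L$ on $\{\lambda\|w\|^2\le1\}$. It is a symmetric function of the $N$ observations. Since $\hat L(w^\circ)\le\hat L(0)<1$ and $\ell(a)\ge-a$, all its margins $\langle w^\circ,Z_i\rangle$ are at least $-N$.

The prior $\pi_1$ is uniform on $\mathcal E$. Restrict the integral in (5) to $\mathcal W(w^\circ)$. By Lemma 4.1(a) and $\ell\ge0$, the quantity (5) is at most
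$$d\log(5N^3)+\frac mN+\sum_{t=1}^m\ell(\langle w^\circ,Z_{m+t}\rangle).$$
By symmetry, each term of the last sum has expectation $\mathbb E\hat L(w^\circ)$. Substituting in (4),
$$\mathbb EL(\hat p)\le\mathbb E\hat L(w^\circ)+\frac{20d\log N+2d\log(5N^3)+4}{n}.$$

**4°.** The sampled version estimates $\bar p$ with expected absolute error at most $2N^{-2}$. Since $-\log$ is $N$-Lipschitz on $[1/N,1]$, its risk is larger by at most $2/N$. Finally,
$$26d\log N+2d\log5+6\le32d\log N\qquad\text{for }N\ge5.\qquad∎$$

## 5 Sequential Estimator

Restarting Algorithm 1 on doubling epochs would cost an extra factor $\log T$. Its analysis also needs exchangeable labels. For the online problem we therefore use a different construction, which retains only the principle of truncating at a calibrated scale to obtain a relative-error bound.

The construction applies to any class $\mathcal F$ of $[0,1]$-valued functions of *pseudo-dimension* at most $d$. This means that the binary class
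$$\mathcal H=\{(x,u)\mapsto\mathbf 1\{u<f(x)\}:\ f\in\mathcal F\}$$
has VC dimension at most $d$. The logistic class qualifies, since a monotone transform of a $d$-dimensional space of functions has pseudo-dimension at most $d$ [AB99, Ch. 11]. In this section labels lie in $\{0,1\}$, and $p_f(1|x)=f(x)$.

**Theorem 5.1.** *Let $\mathcal F$ have pseudo-dimension at most $d$. There is a strategy, depending only on $\mathcal F$, with the following property. Let $T\ge d$ and let $X_1,\dots,X_T$ be exchangeable. With probability at least $1-\delta$, simultaneously for all label sequences and all $f\in\mathcal F$,*
$$\sum_{t=1}^T\log\frac{p_f(y_t|X_t)}{\hat p_t(y_t)}\le Cd\log(eT/d)+7\log(1/\delta),$$
*where $C$ is an absolute constant. The supremum of the left side has expectation at most $Cd\log(eT/d)$.*

*Conversely, for the logistic class and $T\ge d\ge3$, there is an i.i.d. feature law under which every strategy has expected worst-case regret at least $(d/20)\log(6T/d)$.*

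The strategy has two ingredients. The first predicts binary labels generated by a VC class. Binary classes are the subject of [WS26], and we claim no novelty for this step. We prove it because we need a moment bound.

**Lemma 5.1.** *Let $\mathcal H$ have VC dimension at most $d$. There is a rule $q_t$ that assigns a distribution to the next bit, given the points $\xi_1,\dots,\xi_t$ and the previous bits, with the following property. Write $q(h)=\prod_{t\le T}q_t(h(\xi_t))$ when the bits are generated by $h\in\mathcal H$. Then $q(h)>0$, and for exchangeable $\xi_1,\dots,\xi_T$ with $T\ge d$,*
$$\mathbb E\max_{h\in\mathcal H}q(h)^{-4}\le(eT/d)^{511d}.$$

The second ingredient turns predictions of the bits $\mathbf 1\{u<p\}$ into an estimate of $p$ with a multiplicative guarantee. Let $\tau(u)=\sqrt{u(1-u)}$, and let $\rho=1/(\pi\tau)$ be the arcsine density on $(0,1)$. Given $q:(0,1)\to[0,1]$, define
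$$A_1=\{q\ge\tau\},\qquad A_0=\{1-q\ge\tau\},\qquad g(y)=\frac{|A_y|}{|A_0|+|A_1|},\tag{6}$$
where $|\cdot|$ is Lebesgue measure. The two sets cover $(0,1)$, since $\tau\le1/2$.

**Lemma 5.2.** *For $p\in[0,1]$, let $r(u)=q(u)$ if $u<p$, and $r(u)=1-q(u)$ otherwise. Put $\Psi=\int_0^1r^{-2}\rho\,du$. Then*
$$g(1)\ge p\,\Psi^{-8},\qquad g(0)\ge(1-p)\,\Psi^{-8}.$$

> **Algorithm 2: Sequential Prediction with Latent Thresholds**
>
> Define a latent process, which does not use the labels. In round $t$:
>
> 1. For $u\in(0,1)$, let $q(u)$ be the probability that the rule of Lemma 5.1 gives to the bit 1 at $(X_t,u)$, after the history $((X_s,U_s),B_s)_{s<t}$.
> 2. Define $g_t$ from $q$ by (6).
> 3. Draw $U_t\sim\rho$ and then $B_t\sim\mathrm{Bernoulli}(q(U_t))$.
>
> Put $Q(y_{1:t})=\mathbb E\prod_{s\le t}g_s(y_s)$, with the expectation over the latent process.
>
> **Output in round $t$:** $\hat p_t(y)=Q(y_{1:t-1},y)/Q(y_{1:t-1})$.

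This is a valid strategy: $Q(y_{1:t})$ depends only on $X_{1:t}$, and summing it over $y_t$ gives $Q(y_{1:t-1})$. If the denominator vanishes, the prediction is arbitrary. Both lemmas and the upper bound are proved in Appendix C, and the lower bound in Appendix D.

## 6 Applications

### 6.1 Paired Comparisons with Unbounded Scores

In the Bradley–Terry model, item $i$ beats item $j$ with probability $\sigma(w_i^*-w_j^*)$. Draw pairs among $d$ items from any distribution and take $X=e_i-e_j$. The excess risk is then the average Kullback–Leibler divergence between the true and predicted outcomes. Corollary 4.1 bounds its expectation by $34d\log(n+1)/n$, in time $\mathrm{poly}(n,d)$. Neither the range of the scores nor the connectivity of the comparison graph enters the bound.

### 6.2 Other Links and Neural Networks

Theorem 5.1 gives regret $O(d\log(eT/d))$ for any fixed monotone link, including the probit link. A ReLU network with $W$ parameters, depth $D$ and a sigmoid output has pseudo-dimension $O(WD\log W)$ [BHLM19]. With i.i.d. features, the regret against all choices of its weights is therefore $O(WD\log W\log T)$.

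## 7 Conclusion

Logistic regression admits a polynomial-time estimator with excess risk $O(d\log(n)/n)$ for every distribution. Its online version with i.i.d. features has minimax regret $\Theta(d\log(eT/d))$ for $T\ge d\ge 3$.

Three questions remain. The efficient guarantee holds in expectation, and we do not prove a deviation bound. When $n=d^{1+o(1)}$, there is a gap between $\log n$ in Corollary 4.1 and $\log(n/d)$ in Proposition 4.1. Finally, we do not know whether the regret of Theorem 5.1 can be attained in polynomial time.

## A Proof of Lemma 4.1

The function $F=F_\lambda$ is self-concordant and strongly convex. Let $c^*$ be its minimizer. We use the following standard facts [Nes04, Thms. 4.1.12–4.1.13]. If $\nu=\nu_\lambda(c)<1$, then
$$\|c-c^*\|_{H_\lambda(c)}\le\frac\nu{1-\nu},\qquad F(c)-F(c^*)\le-\nu-\log(1-\nu).\tag{7}$$
For any value of $\nu$, the step in line 2 stays in the domain and decreases $F$ by at least $\nu-\log(1+\nu)$.

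If $\|c'-c\|_{H_\lambda(c)}\le r<1$, each $1+\langle c,Z_i\rangle$ changes by a factor in $[1-r,1+r]$ when $c$ is replaced by $c'$. Therefore
$$(1+r)^{-2}H_\lambda(c)\preccurlyeq H_\lambda(c')\preccurlyeq(1-r)^{-2}H_\lambda(c).\tag{8}$$
For the computed $c$, with $H^*=H_\lambda(c^*)$, this gives
$$\|c-c^*\|_H\le\tfrac1{19},\qquad\big(\tfrac{19}{20}\big)^2H\preccurlyeq H^*\preccurlyeq\big(\tfrac{19}{18}\big)^2H.\tag{9}$$

**1°.** Let $u$ satisfy $\lambda\|u\|^2\le1$ and $1+\langle u,Z_i\rangle\ge0$ for all $i\le m$. Put
$$r_i=\frac{1+\langle u,Z_i\rangle}{1+\langle c^*,Z_i\rangle}\ge0.$$
The inner product of $\nabla F(c^*)=0$ with $u-c^*$ yields
$$\sum_ir_i+\lambda\|c^*\|^2=m+\lambda\langle c^*,u\rangle.\tag{10}$$
Hence $\sum_ir_i+\frac\lambda2\|c^*\|^2\le m+\frac12$. It follows that
$$\|u-c^*\|_{H^*}^2=\sum_i(r_i-1)^2+\lambda\|u-c^*\|^2\le(m+\tfrac12)^2+m+2+4(m+\tfrac12)\le(m+3)^2.$$
By (9), $\|u-c\|_H\le\frac{20}{19}(m+3)+\frac1{19}\le2N$.

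**2°.** Apply this with $u=0$ and with $u=w/N$. We get $\|c\|_H\le2N$ and $\|w\|_H\le4N^2$. Every point of $\mathcal W(w)$ thus has $H$-norm at most $4N^2+3\le5N^2$. The sets $\mathcal W(w)$ and $\mathcal E$ are $H$-balls of radii $1/N$ and $5N^2$, which gives the volume ratio.

If $z$ is regular and $\|e\|_H\le1$, then
$$\langle c+e,z\rangle\ge\langle c,z\rangle-\|z\|_{H^{-1}}\ge-1.$$
So $\langle w',z\rangle\ge\langle w,z\rangle-1/N$ for all $w'\in\mathcal W(w)$. As $\ell$ is decreasing and 1-Lipschitz, part (a) follows.

**3°.** For part (b), put $Z_0=Z$. Let $\tilde c$ minimize $F(\cdot)-\log(1+\langle\cdot,Z_0\rangle)$, and define
$$v_i=\frac{Z_i}{1+\langle\tilde c,Z_i\rangle},\qquad\tilde H=\sum_{i=0}^mv_i\otimes v_i+\lambda I,\qquad h_i=\|v_i\|^2_{\tilde H^{-1}}.$$
The $h_i$ are exchangeable and sum to at most $d$. By Markov's inequality, $\mathbb P(h_0>1/10)\le10d/(m+1)$. It remains to show that $Z_0$ is regular whenever $h_0\le1/10$.

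At $\tilde c$, the function $F$ has gradient $v_0$ and Hessian $G=\tilde H-v_0\otimes v_0$. By the Sherman–Morrison formula,
$$\|v_0\|^2_{G^{-1}}=h_0/(1-h_0)\le1/9.$$
Then (7) gives $\|c^*-\tilde c\|_G\le1/2$. By (8) and (9),
$$G\preccurlyeq(3/2)^2H^*\preccurlyeq(8/5)^2H,\qquad\|c-\tilde c\|_G\le\tfrac12+\tfrac85\cdot\tfrac1{19}\le\tfrac35.$$
Consequently,
$$\frac{1+\langle c,Z_0\rangle}{1+\langle\tilde c,Z_0\rangle}=1+\langle c-\tilde c,v_0\rangle\ge\frac45,\qquad\frac{\|Z_0\|_{H^{-1}}}{1+\langle\tilde c,Z_0\rangle}=\|v_0\|_{H^{-1}}\le\frac8{15}.$$
Thus (2) holds for $Z_0$. ∎

## B Running Time and Proof of Corollary 4.1

**1°.** At the first level, $c=0$ already has decrement at most $1/20$. Consider a later level $\lambda'$, with minimizer $c^*$ and starting point $c$. Identity (10) with $u=0$ gives $\lambda'\|c^*\|^2\le m$. Using (7) at the previous level,
$$F_{\lambda'}(c)\le F_{2\lambda'}(c)\le F_{2\lambda'}(c^*)+1\le F_{\lambda'}(c^*)+m/2+1.$$
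Each Newton step decreases $F_{\lambda'}$ by an absolute constant. So the level takes $O(m)$ steps, each of cost $O(md^2+d^3)$.

**2°.** We use the following result [DFK91, KLS97]. Suppose that a convex body has a membership oracle, contains a given ball, and lies in another given ball. Then it can be sampled uniformly, to total variation accuracy $\eta$, in time polynomial in the dimension, the ratio of the radii and $1/\eta$.

Work in the coordinates $H^{1/2}w$. There $\pi_t\propto e^{-V}$ on a ball of radius $5N^2$, with $V$ convex and nonnegative. By Lemma 4.1(a), $V\le N$ on the known ball $\mathcal W(0)$ of radius $1/N$. Put
$$M=N+d\log(5N^3)+\log(1/\eta),\qquad k=\lceil M^2/\eta\rceil.$$
Then $\pi_t(V>M)\le\eta$. Consider the convex body
$$\{(w,v)\in\mathcal E\times\mathbb R^k:\ \|v\|\le1-V(w)/k\}.$$
It contains a known ball of radius $1/N$ and lies in a ball of radius $5N^2+1$. Its $w$-marginal is proportional to $(1-V/k)_+^k$. This function is at most $e^{-V}$ everywhere, and at least $(1-\eta)e^{-V}$ on $\{V\le M\}$. The marginal is therefore within $2\eta$ of $\pi_t$ in total variation. Taking $\eta=N^{-2}/3$ proves (3).

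**3°.** Call $\lambda$ *sufficient* for $X_1,\dots,X_N$ if, for every labeling,
$$\min_{\lambda\|w\|^2\le1}\hat L(w)\le\inf_{w\in\mathbb R^d}\hat L(w)+3/N.$$
There are finitely many labelings, so some level $2^{-j}$ with $j\ge0$ is sufficient. The largest such level is a symmetric function of the features.

For rational features we use an explicit level instead. Fix a labeling. Choose $w$ with $\hat L(w)\le\inf\hat L+1/N$ and $\hat L(w)\le1$. Its margins $a_i=\langle w,Z_i\rangle$ are at least $-N$. Put $k_i=\lfloor N\min(a_i,N)\rfloor/N$, so that $|k_i|\le N$.

The system $\langle w',Z_i\rangle\ge k_i$, $i\le N$, is feasible and has bit length polynomial in $b$. A feasible rational system of linear inequalities has a solution of polynomial bit length [Sch86, Ch. 10]. This solution has norm at most $2^{\mathrm{poly}(b)}$, and
$$\hat L(w')\le\hat L(w)+1/N+e^{-N}\le\inf\hat L+3/N.$$
So $\lambda=2^{-\mathrm{poly}(b)}$ is sufficient for a fixed polynomial, and then $J\le\mathrm{poly}(b)$.

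The corollary follows from Theorem 4.1, since $\mathbb E\inf_w\hat L(w)\le\inf_wL(w)$ and $3/N\le2d\log(N)/n$. ∎

## C Proof of the Upper Bound in Theorem 5.1

**Proof of Lemma 5.1.** We count strongly shattered sets [BR95] and use a permutation argument in the tradition of [HLW94, WHGS23].

**1°.** Let $\mathcal H_t\subseteq\{0,1\}^t$ be the restriction of $\mathcal H$ to $\xi_1,\dots,\xi_t$. Call $S\subseteq\{1,\dots,t\}$ a *cube at* $a\in\{0,1\}^t$ if every vector that agrees with $a$ outside $S$ lies in $\mathcal H_t$. A cube is shattered, so $|S|\le d$.

Let $\Phi_t(a)$ be the number of cubes at $a$, with $\Phi_0=1$. It is positive exactly when $a\in\mathcal H_t$. After the bits $a\in\mathcal H_{t-1}$, predict
$$q_t(\beta)=\frac{\Phi_t(a,\beta)}{\Phi_t(a,0)+\Phi_t(a,1)}.$$

Let $\mathcal S_\beta$ be the family of cubes at $(a,\beta)$ that do not contain $t$, and put $k_t=|\mathcal S_0\cap\mathcal S_1|$. Both families consist of cubes at $a$. A set $S\cup\{t\}$, with $t\notin S$, is a cube at $(a,\beta)$ exactly when $S\in\mathcal S_0\cap\mathcal S_1$. Hence
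$$\Phi_t(a,\beta)=|\mathcal S_\beta|+k_t\le2\Phi_{t-1}(a),\qquad\Phi_t(a,0)+\Phi_t(a,1)\le\Phi_{t-1}(a)+3k_t.$$
Along the bits generated by $h$, let $\gamma_t=k_t/\Phi_t\in[0,1/2]$ be the fraction of cubes that contain $t$. Telescoping and $\Phi_T\ge1$ give
$$q(h)^{-1}\le\prod_t\Big(1+\frac{3k_t}{\Phi_{t-1}}\Big)\le\prod_t(1+6\gamma_t).$$
By convexity, $(1+6\gamma)^4\le1+510\gamma$ on $[0,1/2]$.

**2°.** By exchangeability, we may fix the $T$ points and order them uniformly at random. Fix also a labeling of these points by $\mathcal H$, and reveal the order backwards.

The value $\gamma_t$ is determined by the points in positions $t,\dots,T$. Given positions $t+1,\dots,T$, the point in position $t$ is uniform among the remaining $t$ points. Since cubes have at most $d$ elements, the conditional mean of $\gamma_t$ is at most $\min(1,d/t)$. Therefore
$$\mathbb E\,q(h)^{-4}\le\exp\Big(510\sum_{t\le T}\min(1,d/t)\Big)\le(eT/d)^{510d}.$$
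By Sauer's lemma there are at most $(eT/d)^d$ labelings. Summing over them completes the proof. ∎

**Proof of Lemma 5.2.** We may assume $\Psi<\infty$. Note that $\Psi-1=\int(r^{-2}-1)\rho\,du$ has a nonnegative integrand.

On $A_0\cap A_1$ we have $r\le1-\tau$, so the integrand is at least $2\tau\rho=2/\pi$. Thus
$$|A_0|+|A_1|=1+|A_0\cap A_1|\le1+\tfrac\pi2(\Psi-1)\le\Psi^2.$$

Let $p>0$ and $D=(0,p)\setminus A_1$. On $D$ we have $r<\tau\le1/2$, so the integrand is at least $\frac3{4\pi}\tau^{-3}\ge\frac3{4\pi}u^{-3/2}$. Since $u^{-3/2}$ is decreasing and $p\le1$,
$$\Psi-1\ge\frac3{4\pi}\int_{p-|D|}^pu^{-3/2}\,du\ge\frac3{2\pi}\left(\sqrt{\frac p{p-|D|}}-1\right).$$
As $|A_1|\ge p-|D|$, we get $\sqrt{p/|A_1|}\le1+3(\Psi-1)\le\Psi^3$. Hence $g(1)\ge p\Psi^{-8}$, which is trivial for $p=0$. The bound on $g(0)$ follows by the symmetry $u\mapsto1-u$. ∎

**Proof of the upper bound.** Fix the features. Let $U_1,\dots,U_T$ be i.i.d. with density $\rho$. Put $\xi_t=(X_t,U_t)$ and
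$$\Lambda=\mathbb E_U\max_{h\in\mathcal H}q(h)^{-4}.$$
This number depends only on the features. We show that the regret is at most $7\log\Lambda$ for every $f$ and every label sequence.

**1°.** Fix $f$, and feed the rule of Lemma 5.1 the bits $\mathbf 1\{U_s<f(X_s)\}$. Let $r_t(u)$ be the probability it gives in round $t$ to the correct bit at $(X_t,u)$. The construction of the rule gives $r_t(u)\ge2^{-t-1}$. Define
$$\Psi_t=\int r_t^{-2}\rho\,du,\qquad A=\prod_tr_t(U_t)^{-2},\qquad\Pi=\prod_t\Psi_t.$$
Given $U_{1:T}$, the latent process produces exactly these bits with probability $A^{-1/2}$. Keep only this event in the definition of $Q$, and apply Lemma 5.2 in each round:
$$Q(y_{1:T})\ge\mathbb E_U\big[A^{-1/2}\Pi^{-8}\big]\prod_tp_f(y_t|X_t).\tag{11}$$

**2°.** The function $r_t$ depends on the thresholds only through $U_{1:t-1}$. Each factor $r_t(U_t)^{-2}/\Psi_t$ thus has conditional mean one, and $\mathbb E_U[A/\Pi]=1$. By Hölder's inequality,
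$$1=\mathbb E_U\big[(A^{-1/2}\Pi^{-8})^{1/8}A^{17/16}\big]\le\big(\mathbb E_U[A^{-1/2}\Pi^{-8}]\big)^{1/8}\big(\mathbb E_UA^{17/14}\big)^{7/8}.$$
Since $A\ge1$, we have $\mathbb E_UA^{17/14}\le\mathbb E_UA^2\le\Lambda$. The expectation in (11) is therefore at least $\Lambda^{-7}$. As $\prod_t\hat p_t(y_t)=Q(y_{1:T})$, the regret is at most $7\log\Lambda$.

**3°.** The $\xi_t$ are exchangeable, so Lemma 5.1 gives $\mathbb E\Lambda\le(eT/d)^{511d}$. Markov's inequality gives the deviation bound, and Jensen's inequality gives the bound in expectation, with $C=7\cdot511$. ∎

## D Proof of the Lower Bounds

We use the standard device of hiding a rare point. Let $k=\lfloor d/3\rfloor\ge d/5$ and $s=\lceil2n/k\rceil$, so that $2n\le ks\le3n$. In each of $k$ orthogonal copies of $\mathbb R^3$, place the $s$ points
$$\big(\cos(2\pi j/s),\ \sin(2\pi j/s),\ 1\big),\qquad j=1,\dots,s.$$
Let $X$ be uniform on these $ks$ points. Independently in each block, choose one point uniformly and label it positive. Label all other points negative. Every such labeling is strictly separable by a linear functional, so the infimum of the logistic loss is zero.

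**Proof of Proposition 4.1.** Suppose that $K$ points of a block are absent from the sample. With probability $K/s$ the positive point is among them, and it is then uniform among them. In that case each absent point has conditional expected loss at least $\log(K)/K$. Each point has mass $1/(ks)$. Summing over the blocks, the Bayes risk is at least $\mathbb E[K\log K]/s^2$.

Now $\mathbb EK=s(1-1/(ks))^n\ge s/2$. By Jensen's inequality, the Bayes risk is at least
$$\frac{\log(s/2)}{2s}\ge\frac{d\log(3n/d)}{30n}.\qquad∎$$

**Proof of the lower bound in Theorem 5.1.** Take $n=T$. The expected loss of any strategy is at least the entropy of the labels given all the features. A block in which $K'$ distinct points appear contributes at least $(K'/s)\log s$ to this entropy. Moreover, $\mathbb EK'/s\ge1-e^{-1/3}\ge1/4$. The expected regret is thus at least
$$(k/4)\log s\ge(d/20)\log(6T/d).\qquad∎$$

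## References

- [AB99] M. Anthony, P. Bartlett. *Neural Network Learning: Theoretical Foundations.* Cambridge University Press, 1999.
- [Bar87] A. Barron. Are Bayes rules consistent in information? In *Open Problems in Communication and Computation*, 1987.
- [BHLM19] P. Bartlett, N. Harvey, C. Liaw, A. Mehrabian. Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. *JMLR*, 2019.
- [BR95] B. Bollobás, A. Radcliffe. Defect Sauer results. *J. Combin. Theory Ser. A*, 1995.
- [Cat04] O. Catoni. *Statistical Learning Theory and Stochastic Optimization.* Springer, 2004.
- [DCZ26] F. Di Gennaro, S. Chakraborty, N. Zhivotovskiy. Efficient logistic regression with mixture of sigmoids. arXiv:2604.02920.
- [DFK91] M. Dyer, A. Frieze, R. Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. *J. ACM*, 1991.
- [DJWS24] M. Drmota, P. Jacquet, C. Wu, W. Szpankowski. Minimax regret with unbounded weights. *ISIT*, 2024.
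- [DKT21] I. Diakonikolas, D. Kane, C. Tzamos. Forster decomposition and learning halfspaces with noise. *NeurIPS*, 2021.
- [FKL+18] D. Foster, S. Kale, H. Luo, M. Mohri, K. Sridharan. Logistic regression: the importance of being improper. *COLT*, 2018.
- [FW02] J. Forster, M. Warmuth. Relative expected instantaneous loss bounds. *J. Comput. Syst. Sci.*, 2002.
- [HKL14] E. Hazan, T. Koren, K. Levy. Logistic regression: tight bounds for stochastic and online optimization. *COLT*, 2014.
- [HLW94] D. Haussler, N. Littlestone, M. Warmuth. Predicting {0,1}-functions on randomly drawn points. *Information and Computation*, 1994.
- [HZC23] D. van der Hoeven, N. Zhivotovskiy, N. Cesa-Bianchi. High-probability risk bounds via sequential predictors. arXiv:2308.07588.
- [JGR20] R. Jézéquel, P. Gaillard, A. Rudi. Efficient improper learning for online logistic regression. *COLT*, 2020.
- [KLS97] R. Kannan, L. Lovász, M. Simonovits. Random walks and an $O^*(n^5)$ volume algorithm for convex bodies. *Random Structures & Algorithms*, 1997.
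- [KN04] S. Kakade, A. Ng. Online bounds for Bayesian algorithms. *NIPS*, 2004.
- [MG22] J. Mourtada, S. Gaïffas. An improper estimator with optimal excess risk in misspecified density estimation and logistic regression. *JMLR*, 2022.
- [Nes04] Yu. Nesterov. *Introductory Lectures on Convex Optimization.* Kluwer, 2004.
- [OR19] D. Ostrovskii, A. Rudi. Affine invariant covariance estimation for heavy-tailed distributions. *COLT*, 2019.
- [Pre26] Sharp minimax regret for general classes with unbounded weights. arXiv:2612.12938.
- [QRZ24] J. Qian, A. Rakhlin, N. Zhivotovskiy. Refined risk bounds for unbounded losses via transductive priors. Preprint, 2024.
- [Sch86] A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
- [Son86] G. Sonnevend. An "analytical centre" for polyhedrons and new classes of global algorithms for linear (smooth, convex) programming. In *System Modelling and Optimization*, 1986.
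- [WHGS23] C. Wu, M. Heidari, A. Grama, W. Szpankowski. Expected worst case regret via stochastic sequential covering. *TMLR*, 2023.
- [WS26] C. Wu, W. Szpankowski. Tight stochastic sequential covers for general VC classes with unknown i.i.d. features. arXiv:2611.00788.
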